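\documentclass[a4paper,12pt]{article}
\usepackage{amsmath,amssymb}
\newcommand{\ket}[1]{|#1\rangle}
\newcommand{\bra}[1]{\langle #1|}
\newcommand{\re}{\mathop{\rm Re}}
\newcommand{\Br}{{\rm Br}}
\begin{document}

\title{\bf\boldmath Model-independent spin counting in\\ one-particle inclusive $B$ decays}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\noindent
We treat $\overline B\to D^{(*)}X$ at leading order in the heavy quark limit without modeling the hadronic matrix elements. With factorization, the right charm spectra depend on three nonnegative functions. Lorentz invariance then gives a sum rule which implies $|3\Gamma_D-\Gamma_{D^*}|\le u_1\Gamma\sqrt{(\rho^2-3/4)/3}$. Here $\Gamma_D$ is the direct pseudoscalar rate, $\Gamma$ the inclusive rate, $\rho^2$ the slope of the Isgur-Wise function, and $u_1<1$ an elementary function of $m_c/m_b$. Without factorization we find $d\Gamma_D\le d\Gamma_{D^*}$ at every recoil. We compare these bounds with the measured yields.
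\end{abstract}

\section{Introduction}

Heavy quark symmetry reduces the $\overline B\to D^{(*)}$ form factors to the Isgur-Wise function $\xi$ \cite{IW}. The sum rules of Bjorken \cite{Bj} and Uraltsev \cite{Ur} connect its slope $\rho^2$ to the production of excited states, and they imply $\rho^2\ge3/4$. Le Yaouanc, Oliver and Raynal have traced such relations to a unitary representation of the Lorentz group carried by the light degrees of freedom \cite{LOR}.

Much less is known when one charmed meson is identified and all other particles are summed over. Following the semileptonic study \cite{BM}, Calmet, Mannel and Schwarze \cite{CMS} factorized these rates at large $N_C$; see also \cite{Calmet}. For the right charm matrix element they kept one of the possible spin structures and saturated it with the elastic transition. They found a ratio $r_S$ of vector to direct pseudoscalar mesons between $3.0$ and $3.3$, while the data gave $1.26\pm0.22$. This leaves open whether the model or the underlying expansion is at fault.

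It is not obvious that the theory predicts $r_S\approx3$ at all. In fragmentation this value follows because the light spin is unpolarized \cite{FP}. In a $B$ meson the heavy and light spins start out in a singlet, and for light leptons the elastic ratio runs from infinity at zero recoil to one at maximal recoil. The integrated ratio is known to tend to three in the small velocity limit $m_c\to m_b$ \cite{SV}, a limit also used in recent sum rules for exclusive rates \cite{Endo}. We are not aware of a corresponding result for general masses that includes the inelastic channels.

Here we derive such a result. The deviation from $3:1$ turns out to be bounded by the parameter
\begin{equation}\label{beta}
 \beta=\sqrt{3(\rho^2-3/4)}
\end{equation}
of Uraltsev's ``BPS'' expansion \cite{BPS}. No information on the excited states or their decays is needed.

In Sec.~\ref{secRC} we obtain the general form of the right charm spectra, and in Sec.~\ref{secSR} the sum rule. Sections~\ref{secWC} and \ref{secEff} deal with wrong charm, nonfactorizable terms and decay chains. The bounds are evaluated in Sec.~\ref{secRes} and confronted with data in Sec.~\ref{secData}.

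\section{The heavy quark limit and the right charm contribution}\label{secRC}

We write all formulas for the decay $b\to c\,q_1\overline q_2$, so that the right charm mesons are $D$ and $D^*$. The pair $q_1\overline q_2$ is $\ell\overline\nu$, $\tau\overline\nu$, $d\overline u$ or $s\overline c$. One of its members is massless and the other has mass $m=0$, $m_\tau$ or $m_c$. We use the following framework.
\begin{enumerate}
\item[(i)] We keep the leading order in $\Lambda_{QCD}/m_{b,c}$ at fixed $r=m_c/m_b$, and we neglect hard gluon corrections and penguin operators.
\item[(ii)] The pair factorizes from the $b\to c$ current. This is exact for leptons and holds for quarks at large $N_C$.
\item[(iii)] A heavy hadron state is a product of a heavy quark spinor and a state of the light degrees of freedom. The light states form a Hilbert space on which Lorentz transformations and parity act unitarily. The heavy quark current acts on the spinor only, and the light out-states at any fixed heavy quark velocity are complete.
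\end{enumerate}
Items (i) and (ii) are the approximations of \cite{CMS}. Item (iii) is the standard structure of the heavy quark limit on which the Bjorken and Uraltsev sum rules rest \cite{LOR}.

We work in the charm rest frame, $v'=(1,\vec 0)$, where the $\overline B$ has velocity $v=(w,0,0,S)$ with $w=\cosh\theta$ and $S=\sinh\theta$. The light hadrons $X$ emitted by the charmed system carry momenta of order $\Lambda_{QCD}$. At leading power the pair therefore has momentum $m_b\hat Q$, with
\begin{equation}
 \hat Q=v-rv',\qquad z=\hat Q^2=1+r^2-2rw,\qquad y=\frac{m^2}{m_b^2z}.
\end{equation}
The variable $w$ runs from $1$ to the point where $z=m^2/m_b^2$. The spectral tensor of the pair is $Nm_b^2T_{\mu\nu}/3\pi$ \cite{CMS}, where
\begin{equation}\label{T}
\begin{gathered}
 T_{\mu\nu}={\cal A}\,\hat Q_\mu\hat Q_\nu-{\cal B}\,z\,g_{\mu\nu},\\
 {\cal A}=(1-y)^2(1+2y),\qquad {\cal B}=(1-y)^2(1+y/2).
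\end{gathered}
\end{equation}
Here $N=1$ for leptons and $N=N_C|C_1V_{q_2q_1}|^2$ for quarks, $C_1$ being the Wilson coefficient of the color singlet operator.

Consider first the light degrees of freedom. Let $\ket\pm$ be their ground state doublet at rest, and let $\vec J$ and $\vec K$ generate rotations and boosts. Just after the weak decay the light states are
\begin{equation}
 \ket{\psi_\pm}=U\ket\pm,\qquad U=e^{-i\theta K_z}.
\end{equation}
We call a \emph{tag} a set of out-states consisting of a ground state doublet and a system $X$, provided the conditions on $X$ are invariant under rotations and parity. A tag may fix the light flavor of the meson and the particle content, energy or isospin of $X$. The usual one-particle inclusive rates correspond to admitting all $X$. The decay $D^*\to D$ is not included at this stage, so that $\Gamma_D$ always denotes direct production.

For a given tag we expand the transition amplitudes in Pauli matrices, with $\sigma_0=1$:
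\begin{equation}
 M^X_{l'l}=\langle l',X\ket{\psi_l}=\sum_{\alpha=0}^3m^X_\alpha(\sigma_\alpha)_{l'l},
 \qquad \chi_{\alpha\gamma}=\sum_Xm^X_\alpha m^{X*}_\gamma .
\end{equation}
The boost $U$ commutes with rotations about the $z$ axis and with the reflection $R={\cal P}e^{-i\pi J_y}$. We choose the phase of the parity operator ${\cal P}$ such that $R\ket\pm=\pm\ket\mp$. Conjugating all $M^X$ with one of these transformations amounts to a unitary change of basis for $X$, which leaves $\chi$ unchanged.

The rotation by $\pi$ and the reflection act as conjugation with $\sigma_3$ and $\sigma_2$. The four matrices $\sigma_\alpha$ acquire four different pairs of signs under these operations, so $\chi$ is diagonal. The rotation by $\pi/2$ gives $\chi_{11}=\chi_{22}$. Hence
\begin{equation}\label{chi}
 \chi={\rm diag}\,(p_0,\tfrac12p_T,\tfrac12p_T,p_L),\qquad p_0,\,p_L,\,p_T\ge0 .
\end{equation}
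The sum $p=p_0+p_L+p_T\le1$ is the probability of the tag at recoil $w$.

On the heavy side, the current between spinors normalized to $\overline uu=1$ is the $2\times2$ matrix
\begin{equation}
 j^\mu=\overline u(v')\gamma^\mu(1-\gamma_5)u(v)=(1,-\vec\sigma)^\mu\,({\sf c}-{\sf s}\,\sigma_3)
 =\sum_\alpha j^\mu_\alpha\sigma_\alpha ,
\end{equation}
with ${\sf c}=\cosh(\theta/2)$ and ${\sf s}=\sinh(\theta/2)$. Its coefficients are
\begin{equation}
\begin{aligned}
 j_0&=({\sf c},0,0,{\sf s}),& j_1&=(0,-{\sf c},i{\sf s},0),\\
 j_3&=-({\sf s},0,0,{\sf c}),\qquad& j_2&=(0,-i{\sf s},-{\sf c},0).
\end{aligned}
\end{equation}
As a matrix in the heavy and light spin indices, the wave function of a meson is $\sigma_\alpha\epsilon/\sqrt2$, where $\epsilon=i\sigma_2$. The pseudoscalar has $\alpha=0$, and $\alpha=1,2,3$ are the linear polarizations of the vector meson. The current matrix element divided by $2\sqrt{m_bm_c}$ is therefore
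\begin{equation}\label{amp}
 a^\mu_\alpha=\tfrac12{\rm Tr}\,[\sigma_\alpha j^\mu\widetilde M^X],\qquad
 \widetilde M^X=\epsilon\,(M^X)^T\epsilon^{-1}=m_0^X-\vec m^X\!\cdot\vec\sigma ,
\end{equation}
and the rate is
\begin{equation}\label{rate}
 \frac{d\Gamma_\alpha}{dw}=2\Gamma_0S\sum_XT_{\mu\nu}a_\alpha^{\mu*}a_\alpha^\nu,\qquad
 \Gamma_0=\frac{G_F^2m_b^2m_c^3}{24\pi^3}|V_{cb}|^2N .
\end{equation}
For empty $X$ we must have $a_0^\mu=\xi(w)(v+v')^\mu/2$. This identifies the elastic overlap and the elastic probability $E$, which contributes to $p_0$ only:
\begin{equation}\label{E}
 \bra\pm U\ket\pm={\sf c}\,\xi(w),\qquad E=\tfrac12(1+w)\,\xi^2(w).
\end{equation}

By Eq.~(\ref{chi}) different Pauli components do not interfere in Eq.~(\ref{rate}), so we need only $H_\alpha=2T_{\mu\nu}j_\alpha^{\mu*}j^\nu_\alpha$. We write $H_L=H_3$ and $H_T=2H_1=2H_2$. Using $\hat Q\cdot j_0=(1-r){\sf c}$, $\hat Q\cdot j_3=(1+r){\sf s}$ and $(1\mp r)^2(w\pm1)=wz+2rS^2\pm z$, we get
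\begin{equation}\label{H}
 H_{0,L}={\cal A}\,(wz+2rS^2)\mp g,\qquad H_T=2w\,(g+{\cal A}z),
\end{equation}
where
\begin{equation}
 g=z\,(2{\cal B}-{\cal A})=z\,(1-y)^3 .
\end{equation}
The trace in Eq.~(\ref{amp}) selects triples of Pauli matrices whose product is proportional to the unit matrix. Thus the spectra of pseudoscalar, longitudinal and transverse mesons are
\begin{equation}\label{spectra}
\begin{aligned}
 d\Gamma_D/dw&=\Gamma_0S\,[\,p_0H_0+p_LH_L+\tfrac12p_TH_T\,],\\
 d\Gamma_{D^*_L}/dw&=\Gamma_0S\,[\,p_0H_L+p_LH_0+\tfrac12p_TH_T\,],\\
 d\Gamma_{D^*_T}/dw&=\Gamma_0S\,[\,(p_0+p_L)H_T+p_T(H_0+H_L)\,].
\end{aligned}
\end{equation}
This is the general leading order result. The three lines add up to $p$ times the free quark spectrum $d\Gamma/dw=\Gamma_0SH$, where $H=H_0+H_L+H_T$. The ansatz of \cite{CMS} is the special case $p_L=p_T=0$, and their saturation assumption is $p_0=E$.

\section{A sum rule for spin counting}\label{secSR}

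Let $\Pi$ be the projector on the tag. Let $\vec\Sigma$ act on tagged states as the Pauli matrices for the light spin of the outgoing meson, and as zero on all other states. It is a Hermitian axial vector operator with $\Sigma_z^2=\Pi$. Its matrix between the states $\ket{\psi_\pm}$ is $\sum_XM^{X\dagger}\vec\sigma M^X$. With the notation $V_\pm=V_x\pm iV_y$, Eq.~(\ref{chi}) gives
\begin{equation}\label{lam}
\begin{aligned}
 \lambda_L&\equiv\bra{\psi_+}\Sigma_z\ket{\psi_+}=p_0+p_L-p_T,\\
 \lambda_T&\equiv\tfrac12\bra{\psi_+}\Sigma_+\ket{\psi_-}=p_0-p_L .
\end{aligned}
\end{equation}
From Eqs.~(\ref{H}) and (\ref{spectra}), the violation of naive spin counting is
\begin{equation}\label{Delta}
 \Delta\equiv3\Gamma_D-\Gamma_{D^*}
 =\Gamma_0\int dw\,S\,\big[(4r{\cal A}S^2-2wg)\,\lambda_L-4g\,\lambda_T\big].
\end{equation}

The two kinematic functions in this integral are related. Since $y\propto1/z$,
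\begin{equation}\label{key}
 \frac{dg}{dz}=(1-y)^3+3y(1-y)^2={\cal A},\qquad\mbox{i.e.}\qquad g'=-2r{\cal A}
\end{equation}
for every mass $m$, where the prime denotes $d/dw$. We may thus integrate the first term of Eq.~(\ref{Delta}) by parts, using $(S^3)'=3wS$. There is no boundary term, because $S$ vanishes at one endpoint and $g$ at the other. The result is
\begin{equation}\label{parts}
 \Delta=4\Gamma_0\int dw\,S\,g\,\big[\,w\lambda_L+\tfrac12S^2\lambda_L'-\lambda_T\big].
\end{equation}

We now evaluate the bracket with the Lorentz algebra. The relations $[J_i,K_j]=i\epsilon_{ijk}K_k$ and $[K_i,K_j]=-i\epsilon_{ijk}J_k$ give $[K_z,J_+]=K_+$ and $[K_z,K_+]=-J_+$. Hence $U^\dagger J_+U=wJ_++iSK_+$, and
\begin{equation}\label{Jpsi}
 J_+\ket{\psi_-}=w\ket{\psi_+}+iS\,UK_+\ket- .
\end{equation}
Because $\vec\Sigma$ is a vector operator, $\Sigma_+=\Sigma_zJ_+-J_+\Sigma_z$. The reflection satisfies $R^\dagger\Sigma_zR=-\Sigma_z$, $R^\dagger J_+R=-J_-$ and $R\ket{\psi_\pm}=\pm\ket{\psi_\mp}$, so that
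\begin{equation}
 \bra{\psi_+}J_+\Sigma_z\ket{\psi_-}=-\bra{\psi_-}J_-\Sigma_z\ket{\psi_+}
 =-\bra{\psi_+}\Sigma_zJ_+\ket{\psi_-}^* .
\end{equation}
Together with Eq.~(\ref{Jpsi}) this yields
\begin{equation}\label{lamT}
 \lambda_T=\re\bra{\psi_+}\Sigma_zJ_+\ket{\psi_-}
 =w\lambda_L+S\re\bra{\psi_+}\Sigma_zU\,iK_+\ket- .
\end{equation}
In the charm rest frame the operator $\Sigma_z$, which contains all the hadronization dynamics, does not depend on $\theta$. Differentiating Eq.~(\ref{lam}) therefore gives
\begin{equation}\label{lamL}
 \tfrac12S^2\lambda_L'=\tfrac12S\,\frac{d\lambda_L}{d\theta}
 =S\re\bra{\psi_+}\Sigma_zU(-iK_z)\ket+ .
\end{equation}
The last two equations combine into
\begin{equation}\label{local}
 w\lambda_L+\tfrac12S^2\lambda_L'-\lambda_T=S\,G(w),\qquad
 G=\re\bra{\psi_+}\Sigma_zU\ket\varphi ,
\end{equation}
with the fixed vector
\begin{equation}
 \ket\varphi=-i\,\big(K_z\ket++K_+\ket-\big).
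\end{equation}

Its norm depends on $\rho^2$ alone. A tensor operator of rank two has no matrix elements within a doublet, and the antisymmetric part of $K_iK_j$ is fixed by the commutator. Thus
\begin{equation}
 \bra{l'}K_iK_j\ket l=\kappa\,\delta_{ij}\delta_{l'l}-\tfrac i4\epsilon_{ijk}(\sigma_k)_{l'l}.
\end{equation}
Expanding Eq.~(\ref{E}) to order $\theta^2$, with $\xi=1-\rho^2(w-1)+\dots$, we find $\kappa=\rho^2-1/4$. A finite slope ensures that the vectors $K_i\ket\pm$ are normalizable, which is all that Eqs.~(\ref{Jpsi}) and (\ref{lamL}) require. In particular $\bra-K_-K_+\ket-=2\kappa-\frac12$ and $\bra+K_zK_+\ket-=-\frac12$, so
\begin{equation}
 \langle\varphi\ket\varphi=\kappa+(2\kappa-\tfrac12)-1=3(\rho^2-\tfrac34)=\beta^2 .
\end{equation}
The positivity of this norm is Uraltsev's bound \cite{Ur,BPS}. What is new is that the same vector governs spin counting. Since $\Sigma_z\ket{\psi_+}$ has norm $\sqrt p$ and $U$ is unitary, Eqs.~(\ref{parts}) and (\ref{local}) and the Schwarz inequality give the sum rule
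\begin{equation}\label{SR}
 \boxed{\;3\Gamma_D-\Gamma_{D^*}=4\Gamma_0\int dw\,(w^2-1)\,g\,G(w),\qquad |G|\le\beta\sqrt{p}\;}
\end{equation}

To compare this with the inclusive rate, note that $H=4{\cal A}wz+4r{\cal A}S^2+2wg$. We have ${\cal A}z\ge g$, and Eq.~(\ref{key}) gives $\int dw\,4r{\cal A}S^3=6\int dw\,Swg$. Hence
\begin{equation}\label{total}
 \Gamma\ge12\,\Gamma_0\int dw\,Swg ,
\end{equation}
with equality for $m=0$. Let $\langle\cdots\rangle$ denote the average with weight $Swg\,dw$, and let $u=S/w$ be the recoil velocity. Then for every tag and every channel
\begin{equation}\label{bound}
 |3\Gamma_D-\Gamma_{D^*}|\le\tfrac13\,\beta\,\langle u\sqrt p\,\rangle\,\Gamma .
\end{equation}

For $\rho^2=3/4$ the ratio $3:1$ is therefore exact at any value of $m_c/m_b$. It then holds separately for $D^{(*)}$, $D^{(*)}\pi$, $D^{(*)}\pi\pi$, $D_s^{(*)}\overline K$ and so on.

The elastic channel provides a check. Here $\lambda_L=\lambda_T=E$, and for $\xi=[2/(1+w)]^{2\rho^2}$ the left-hand side of Eq.~(\ref{local}) is
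\begin{equation}\label{elastic}
 (w-1)E+\tfrac12S^2E'=-\tfrac23\beta^2(w-1)E .
\end{equation}
Conversely, for $\beta=0$ Eq.~(\ref{local}) is a differential equation for $E$. Its solution with $E(1)=1$ is $\xi=[2/(1+w)]^{3/2}$, the form derived by other means in \cite{Jugeau}.

Equation~(\ref{local}) also shows that the spin structure of \cite{CMS} cannot account for the whole inclusive rate, whatever function multiplies it. If $p_0=1$ on an interval of $w$, the left-hand side equals $w-1$ there. But then $\Sigma_z\ket{\psi_+}=\ket{\psi_+}$, and $G=\re\langle+\ket\varphi$ vanishes by parity.

\section{The wrong charm contribution}\label{secWC}

With factorization, wrong charm mesons are created from the vacuum by the $s\overline c$ current. At leading power the $s$ quark is energetic in the $\overline c$ rest frame. It couples to the soft fields as a lightlike Wilson line, which has no spin structure. This is the situation met in fragmentation, and the argument of Falk and Peskin \cite{FP} applies.

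The light state is invariant under rotations about the $s$ direction and under reflections in planes containing it. No nonzero axial vector has this symmetry, so the light spin of the meson is unpolarized. The probability $F$ of the tag is a constant, since no invariant can be formed from the $\overline c$ velocity and the direction of a lightlike vector. Hence
\begin{equation}
 d\Gamma_{\overline D}=\tfrac14F\,d\Gamma_{\overline c},\qquad
 d\Gamma_{\overline D^*}=\tfrac34F\,d\Gamma_{\overline c},
\end{equation}
where $d\Gamma_{\overline c}$ is the partonic spectrum. Of the two wrong charm models in \cite{CMS} this selects the second. Wrong charm does not contribute to $\Delta$, so our bounds also apply to yields summed over $D$ and $\overline D$.

\section{Effects of nonfactorizable terms and decay chains}\label{secEff}

If assumption (ii) is dropped, the hadronization of the charm quark depends on the directions and colors of $q_1$ and $\overline q_2$, and Eq.~(\ref{spectra}) no longer holds. A weaker constraint survives. In terms of left-handed two-component spinors, both color structures of the Hamiltonian have the spin amplitude
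\begin{equation}
 (c^\dagger\overline\sigma^\mu b)(q_1^\dagger\overline\sigma_\mu q_2)
 =2\,(c^\dagger\epsilon\,q_1^*)(b^T\epsilon\,q_2),\qquad \overline\sigma^\mu=(1,-\vec\sigma).
\end{equation}
For given hard momenta the massless quark $q_1$ has a unique spinor. The charm quark is thus produced in a pure spin state, polarized along some unit vector $\vec n$, in a product with the state of everything else.

At leading power different hard momenta add incoherently, and the subsequent evolution does not act on the charm spin $\vec\sigma_c$. The projectors on tagged pseudoscalar and vector mesons obey $P_D+P_{D^*}=\Pi$ and $3P_D-P_{D^*}=-\vec\sigma_c\cdot\vec\Sigma$. In a product state the last operator has the same expectation value as $-\vec n\cdot\vec\Sigma$, and $-\vec n\cdot\vec\Sigma\le\Pi$. Consequently the right charm spectra satisfy
\begin{equation}\label{sep}
 \frac{d\Gamma_D}{dw}\le\frac{d\Gamma_{D^*}}{dw}\qquad\mbox{for any }N_C .
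\end{equation}
This uses the familiar fact that a separable state of two spins has singlet fraction at most $1/2$. A related criterion has been applied to the light diquark of a heavy baryon in \cite{vonKuk}.

A second concern is the order of the limits in $N_C$ and $m_c$. If an excited doublet is narrower than its hyperfine splitting, the charm spin precesses before the doublet decays, and polarization observables change at order one \cite{FP}. For sequential decays of well separated doublets this does not affect $\Delta$.

To see this, let $Y$ be the operator on a doublet whose expectation value is the eventual value of $3P_D-P_{D^*}$. On the ground state doublet $Y\propto\vec\sigma_c\cdot\vec J$. A strong decay acts on the light degrees of freedom only. Summed over the emitted particles, it maps $\vec J$ of the daughter to a vector operator on the parent, which is a multiple of $\vec J$ by the Wigner-Eckart theorem. By induction $Y\propto\vec\sigma_c\cdot\vec J$ on every doublet, and so it commutes with the hyperfine interaction. The influence of the splittings on the phase space of the decays is a separate, power suppressed effect, which we do not include.

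Finally we add the decays $D^*\to D$. As in \cite{CMS}, a $D^{*+}$ yields a $D^+$ with probability $0.32$, and a $D^{*0}$ never does. For the tag comprising all nonstrange mesons we set
\begin{equation}
 f=\frac{\Gamma_D+\Gamma_{D^*}}{\Gamma},\qquad \delta=\frac\Delta\Gamma,\qquad
 r_S=\frac{\Gamma_{D^*}}{\Gamma_D}=\frac{3f-\delta}{f+\delta}.
\end{equation}
We split $f=f_0+f_1$ and $\delta=\delta_0+\delta_1$ according to the isospin $I=0,1$ of the soft system $X$. The light flavor of the meson differs from that of the spectator with probability $0$ for $I=0$ and $2/3$ for $I=1$. Summing over channels and identifying $\Gamma$ with the total width, we obtain
\begin{equation}\label{charge}
\begin{aligned}
 \Br(B^-\to D^+X)&=\tfrac23\,(0.49f_1+0.17\delta_1),\\
 \Br(B^-\to D^+X)+\Br(\overline B^0\to D^+X)&=0.49f+0.17\delta .
\end{aligned}
\end{equation}

\section{Results}\label{secRes}

It remains to remove the unknown function $p$ from Eq.~(\ref{bound}). In general we use $p\le1$. For an inelastic tag, i.e., one with nonempty $X$, we also have
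\begin{equation}
 p\le1-E\le\big\|(U-1)\ket+\big\|^2\le\kappa\theta^2\le2(\rho^2-\tfrac14)(w-1).
\end{equation}
We therefore need the averages of $u$ and of $u\sqrt{2(w-1)}$, both increasing functions of $w$. A nonzero mass $m$ multiplies the weight by $(1-y)^3\Theta(1-y)$, which is nonincreasing in $w$. By Chebyshev's integral inequality this can only lower the two averages. Their massless values $u_1$ and $u_2$ thus cover every channel, and also the sum of all channels.

For $m=0$ put $x=w-1$ and $x_0=(1-r)^2/2r$, so that $S^2g=2r\,x(x+2)(x_0-x)$. The numerators of the averages are then integrals of powers of $x$. The denominator follows from Eq.~(\ref{total}) and the free quark width,
\begin{equation}
 12\int dw\,Swz=\frac{\Phi(r)}{8r^3},\qquad \Phi(r)=1-8r^2+8r^6-r^8-24r^4\ln r .
\end{equation}
We find
\begin{equation}
 u_1=\frac{(1-r)^6(1+6r+r^2)}{\Phi(r)},\qquad
 u_2=\frac{16\,(1-r)^7(5+26r+5r^2)}{105\sqrt r\;\Phi(r)} ,
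\end{equation}
and our final bounds read
\begin{align}
 |3\Gamma_D-\Gamma_{D^*}|&\le u_1\,\sqrt{\tfrac13(\rho^2-\tfrac34)}\;\Gamma
 &&\mbox{(any tag)},\label{final1}\\
 |3\Gamma_D-\Gamma_{D^*}|&\le u_2\,\sqrt{\tfrac13(\rho^2-\tfrac34)(\rho^2-\tfrac14)}\;\Gamma
 &&\mbox{(inelastic tag)}.\label{final2}
\end{align}

The value of $r$ is ambiguous at the level of power corrections. The meson masses suggest $r=3/8$, which gives $u_1=0.558$ and $u_2=0.395$. Quark masses suggest $r\approx1/4$, which gives $u_1=0.722$. Table~\ref{tabB} lists the resulting bounds. Fits to the exclusive form factors favor slopes somewhat above one \cite{fits}, and we take $\rho^2=1.25$ and $r=3/8$ as reference values.

\begin{table}
\begin{center}
\begin{tabular}{|c|ccc|c|}
\hline
 & \multicolumn{3}{c|}{$r=3/8$} & $r=1/4$\\
$\rho^2$ & Eq.~(\ref{final1}) & Eq.~(\ref{final2}) & $r_S$ & Eq.~(\ref{final1})\\
\hline
0.75 & 0 & 0 & 3 & 0\\
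1.00 & 0.161 & 0.099 & 2.4--3.9 & 0.208\\
1.25 & 0.228 & 0.161 & 2.2--4.4 & 0.295\\
1.50 & 0.279 & 0.221 & 2.1--4.8 & 0.361\\
\hline
\end{tabular}
\end{center}
\caption{Upper limits on $|3\Gamma_D-\Gamma_{D^*}|/\Gamma$. The range of $r_S$ follows from Eq.~(\ref{final1}) with $f=0.9$.}
\label{tabB}
\end{table}

\section{Comparison with Data}\label{secData}

The yields used in \cite{CMS}, summed over charges and over right and wrong charm, are $(87.2\pm3.5)\%$ for all $D$ mesons and $(48.7\pm3.1)\%$ for $D^*$ mesons. Treating the errors as independent, we get
\begin{equation}\label{exp}
 \delta=3\,\Br(B\to DX)-4\,\Br(B\to D^*X)=0.67\pm0.16 .
\end{equation}
This exceeds the reference bound by $2.7$ standard deviations, or by $2.3$ if $r=1/4$. The central value would require $\rho^2\gtrsim5$ and $\rho^2\gtrsim3.3$, respectively. For a realistic slope, no choice of the nonperturbative matrix elements reproduces it within the approximations of \cite{CMS}.

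BaBar has measured the right charm yields with a flavor tag \cite{BaBar}. The central values for $(D^0,D^+)$ are $(78.6,\,9.9)\%$ in $B^-$ decays and $(47.4,\,36.9)\%$ in $\overline B^0$ decays, so that $f=0.864$ on average. With this input, Eq.~(\ref{charge}) and the reference bound place the average $D^+$ yield between $19.2\%$ and $23.1\%$. The measured average is $(23.4\pm2.1)\%$, where we take the systematic errors as fully correlated. Charge counting is thus compatible with the sum rule.

The branching ratio $\Br(B^-\to D^+X)=(9.9\pm1.2)\%$ vanishes in the model of \cite{CMS}. Here it determines $f_1=0.30\pm0.04\pm0.06$, the second error being the range allowed by Eq.~(\ref{final2}). This is about the size of the inelastic fraction in semileptonic decays.

For semileptonic decays factorization is not in question. We use the measurements collected by Herren and van Tonder \cite{HvT}, averaged over the two $B$ charges. For the pionic modes we take the Belle ratios quoted there, with their isospin factors $3/2$ and $9/4\pm3/4$. The observed modes are shown in Table~\ref{tabSL}. They add up to $\delta\approx0.29\pm0.04$, of which $0.17$ is inelastic, and so they already exhaust both reference bounds.

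\begin{table}
\begin{center}
\begin{tabular}{|l|c|c|c|}
\hline
Mode & $D$ & $D^*$ & Contribution to $\delta$\\
\hline
$D^{(*)}\ell\nu$ & 2.17\% & 5.22\% & 0.12\\
$D^{(*)}\pi\ell\nu$ & 0.55\% & 0.81\% & 0.08\\
$D^{(*)}\pi\pi\ell\nu$ & 0.35\% & 0.13\% & 0.09\\
\hline
\end{tabular}
\end{center}
\caption{Semileptonic branching ratios from the inputs of \cite{HvT}. The last column is normalized to $\Br(B\to X_c\ell\nu)=10.63\%$.}
\label{tabSL}
\end{table}

The same analysis finds a further branching ratio of about $0.65\%$ in unidentified modes containing a $D$ meson. These add between $-0.06$ and $+0.18$ to $\delta$, so leading order favors a $D^*$ origin for most of them. This is only an indication. The elastic contribution in Table~\ref{tabSL} is positive, whereas Eq.~(\ref{elastic}) makes it negative for the shape assumed there. Corrections to $\delta$ of order $0.1$ should therefore be expected.

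\section{Conclusions}

We have replaced the modeling of one-particle inclusive $B$ decays by the general leading order result. The right charm spectra are given by the three functions in Eq.~(\ref{spectra}). Lorentz invariance ties the longitudinal and transverse spin transfer together, and the $V-A$ decay rate weights them in just such a way that the violation of spin counting is bounded by a multiple of $\sqrt{\rho^2-3/4}$. The bound holds for any quark mass ratio, in all semileptonic and factorized nonleptonic channels, and for any hadronization dynamics within this framework.

We have not computed radiative or power corrections, and we have not explained the measured value (\ref{exp}). Our result shows that a better model of the leading matrix elements cannot explain it either. If that value is confirmed, it must come from corrections to the heavy quark limit or to factorization. Flavor-tagged $D^*$ spectra would help to tell these apart. By Eq.~(\ref{sep}), a range of recoil with more direct right charm $D$ than $D^*$ mesons could not be attributed to soft nonfactorizable effects alone.

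\end{document}
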